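\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\one}{\mathbf 1}\newcommand{\ii}{\mathrm i}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\WF}{WF}\DeclareMathOperator{\sgn}{sgn}

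\title[Reflection positivity of linearized gravity]{Reflection positivity of linearized gravity\\ and negative modes of Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Wick rotation from a real Einstein metric produces a quantum state for linearized gravity. On a non-degenerate Einstein manifold with a reflection and non-zero cosmological constant, the Euclidean graviton propagator induces gauge-invariant Hadamard covariances on the Lorentzian development of the fixed hypersurface. We show that, in spite of the conformal factor, they have only finitely many negative directions. We compute their number exactly, in terms of negative modes of the Lichnerowicz Laplacian and of Killing fields. We also prove that a positive Einstein manifold with a reflection is either the round sphere or linearly unstable. Among static examples with positive cosmological constant, the construction yields a state only on de Sitter space.
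\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}
In Euclidean quantum gravity, the state of the gravitational field on a hypersurface $\Sigma$ is prepared by a Riemannian Einstein metric which ends on $\Sigma$ \cite{HH,GH}. For linearized gravity this is a precise recipe: one continues the Euclidean propagator to Lorentzian signature at $\Sigma$ and reads off a two-point function. The result is a state only if it is positive, that is, if the propagator is \emph{reflection positive}. For a massive scalar field this follows from the positivity of the Euclidean action. The Einstein--Hilbert action, however, is negative on infinitely many conformal directions \cite{GHP}, and many instantons have further negative modes.

G\'erard, Murro and Wrochna \cite{GMW} formulated the problem in terms of Calder\'on projectors. They Wick rotate the gauge-fixed equations in a thin collar around $\Sigma$ and impose Dirichlet conditions at its ends. Their two-point functions satisfy the Hadamard condition, but gauge invariance and positivity are obtained only up to smoothing operators. This leaves open whether Wick rotation gives a state once the artificial boundary is removed, and if it does not, what the obstruction is. In this paper we answer both questions for real Einstein metrics. The obstruction is a single integer, for which we give a formula.

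Let us introduce the operators involved. If $\Ric=\Lambda g$ on a manifold of dimension $n\geq 3$, we set, for one-forms $w$ and symmetric two-tensors $u$,
\begin{gather*}
(Kw)_{ab}=\nabla_aw_b+\nabla_bw_a,\qquad Iu=u-\tfrac12(\tr u)g,\qquad (Bu)_b=-\nabla^a(Iu)_{ab},\\
D_1=\nabla^*\nabla-\Lambda,\qquad D_2=\Delta_L-2\Lambda,\qquad P=I(D_2-KB),
\end{gather*}
where $\Delta_L$ is the Lichnerowicz Laplacian. Then $Pu=0$ is the linearized Einstein equation, the tensors $Kw$ are \emph{pure gauge}, and $Bu=0$ is the de Donder gauge condition. A tensor is \emph{conserved} if it is divergence-free, and \emph{TT} if it is also trace-free. The operator $D_2$ preserves TT tensors and coincides with $P$ on them.

\subsection{Setting}
A \emph{reflection} of a connected Riemannian manifold $N$ is an isometric involution $\theta$ whose fixed point set is a hypersurface $\Sigma$, such that $N\setminus\Sigma$ has two components, exchanged by $\theta$. We denote their closures by $N_\pm$. Our assumptions are:
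\begin{enumerate}
\item[I.] $(N,g)$ is a complete Riemannian manifold of bounded geometry and dimension $n\geq3$, with $\Ric=\Lambda g$, $\Lambda\neq0$, and with a reflection $\theta$.
\item[II.] The restriction of $D_2$ to square integrable TT tensors has a bounded inverse, and its negative spectral subspace is finite dimensional.
\end{enumerate}
Closed manifolds satisfying I.\ are the real tunneling geometries of \cite{GH}, and $N$ is always closed if $\Lambda>0$. For closed $N$, II.\ says that there are no infinitesimal Einstein deformations. Some such condition is needed for the propagator to exist.

The elements of the negative spectral subspace in II.\ are the \emph{negative modes}. We denote by $m^+$, resp.~$m^-$, the dimension of the space of negative modes which are even, resp.~odd, under $\theta$. If $\Lambda>0$ we denote by $k$ the dimension of the space of odd Killing fields.

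The hypersurface $\Sigma$ is totally geodesic. Its induced metric $h$ is therefore a time-symmetric Cauchy datum for the Lorentzian Einstein equations, and we denote by $(M,g_M)$ the maximal globally hyperbolic development.

\subsection{Main results}
If $T\in H^{-1}(N)$ is conserved, then $Pu=T$ has a solution $u=P^{-1}T\in H^1(N)$, unique up to pure gauge (Lem.~\ref{lem:york}). The \emph{Osterwalder--Schrader form} is
\[
r(T,T')=\langle\theta T,P^{-1}T'\rangle,\qquad T,T'\in H^{-1}(N)\text{ conserved and supported in }N_-,
\]
and reflection positivity means that $r\geq0$. The \emph{negative index} of a Hermitian form is the supremum of the dimensions of subspaces on which it is negative definite.

\begin{theorem}\label{thm:index}
Assume {\upshape I.} and {\upshape II.} Then the negative index of $r$ equals
\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}
m^+-m^- &\text{if }\Lambda<0,\\
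m^+-m^-+k-1&\text{if $\Lambda>0$ and $N$ is not the round sphere},\\
0&\text{if $N$ is the round sphere}.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:state}
Assume {\upshape I.} and {\upshape II.} Then $r$ induces a pair of covariances $\omega^\pm$ for linearized gravity on $(M,g_M)$ which are gauge invariant, satisfy the canonical commutation relations, and are Hadamard. Both have negative index $\kappa$. In particular, they define a state if and only if $\kappa=0$.
\end{theorem}

The phase space and the covariances are defined in Sect.~\ref{sec:wick}.

If $\Lambda<0$ the conformal factor has no effect on positivity, and every stable Einstein metric gives a state. If $\Lambda>0$ it contributes the term $-1$ in \eqref{eq:kappa}. When $k=0$ one then obtains a state exactly when the even negative modes outnumber the odd ones by one. This parallels Coleman's rule that a bounce has exactly one negative mode \cite{Coleman}; here the rule comes from the positivity of the state.

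Since $\kappa\geq0$, formula \eqref{eq:kappa} also forces the existence of a negative mode when $\Lambda>0$ and $k=0$. We prove this without assuming II.\ or $k=0$.

\begin{theorem}\label{thm:unstable}
Let $(N,g)$ be a closed connected Einstein manifold with $\Lambda>0$, other than the round sphere. If $N$ has a reflection, then $D_2$ has an even TT eigentensor with eigenvalue less than $-\frac{n-2}{n-1}\Lambda$. A reflection exists whenever $N$ is simply connected and contains a totally geodesic hypersurface, however small.
\end{theorem}

We call $(N,g,\theta)$ \emph{static} if it carries an effective isometric circle action whose generator is odd. This is the situation for the Euclidean section of a static black hole in thermal equilibrium.

\begin{theorem}\label{thm:static}
Assume {\upshape I.} and {\upshape II.}, and that $N$ is static. Let $m^0$ be the dimension of the space of negative modes invariant under the circle action. Then:
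\begin{enumerate}
\item $m^+-m^-=m^0$. In particular $\kappa=m^0$ if $\Lambda<0$.
\item If $\Lambda>0$ and $N$ is not the round sphere, then $m^0\geq1$ and $\kappa\geq k\geq1$.
\end{enumerate}
\end{theorem}

Thus, in the static case with $\Lambda>0$, Wick rotation gives a state on de Sitter space and on no other spacetime.

We do not treat $\Lambda=0$, manifolds with boundary, or the complex metrics which arise when $\Sigma$ is not totally geodesic. In particular, the question of \cite[Rem.~6.3]{GMW} about boundary conditions on a thin collar is not addressed.

\subsection{Plan of paper}
\begin{itemize}
\item[-] In Sect.~\ref{sec:prelim} we collect facts about the geometry of $\Sigma$ and split the action into its TT and conformal parts.
\item[-] In Sect.~\ref{sec:index} we prove Thm.~\ref{thm:index}. The tensors supported on one side of $\Sigma$ are isotropic for the reflected action, and $\kappa$ is computed from a Fredholm index attached to them. The boundary value of the conformal factor is cancelled by the gauge transformations which displace $\Sigma$. The two are paired by the Jacobi operator of $\Sigma$, whose index is zero.
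\item[-] In Sect.~\ref{sec:wick} we pass to Lorentzian signature and prove Thm.~\ref{thm:state}, by comparing $\omega^\pm$ with Calder\'on projectors.
\item[-] In Sect.~\ref{sec:modes} we attach a TT tensor to $\Sigma$ and use it to prove Thms.~\ref{thm:unstable} and \ref{thm:static}. Examples are given in Sect.~\ref{sec:ex}.
\end{itemize}

\subsection{Bibliographical remarks}
For scalar fields, reflection positivity on Riemannian manifolds is classical, see e.g.~\cite{JR}, and its relation with Hadamard states is developed in \cite{GW2,HHI}. For a scalar operator, the fact that the negative index of a Dirichlet-to-Neumann form is the difference of the Neumann and Dirichlet indices goes back to Friedlander \cite{Friedlander}. Thm.~\ref{thm:index} is an analogue for gravity, where both indices are infinite. The idea that the constraints remove the conformal factor appears in perturbative treatments such as \cite{Schleich}, and in the gauge transformation of \cite[Lem.~6.4]{GMW}.

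The closest earlier result is due to G\'erard--Wrochna \cite{GWdS}, who study the round four-sphere. They find that the covariances given by the Green's function of $D_2$ fail to be positive at low energies, and they modify them to obtain a state. Our covariances come from the gauge-invariant propagator $P^{-1}$ and differ from those of $D_2$ by a term of finite rank. A de Sitter invariant graviton vacuum is known from mode expansions, see \cite{HMM} and references therein. Gauge-invariant elliptic boundary conditions are studied in \cite{Anderson,Witten,CMS}. Hadamard states for linearized gravity have been constructed without Wick rotation for compact Cauchy surfaces by G\'erard \cite{Gerard}, and on asymptotically flat spacetimes by G\'erard--Molodyk--Wrochna \cite{GMoW}. These constructions involve choices, whereas $\omega^\pm$ are determined by $N$. The role of negative modes in the phase of the one-loop path integral is discussed in \cite{IMW}.

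Instability was known for several families covered by Thm.~\ref{thm:unstable}: products, B\"ohm metrics \cite{GHaP}, many other warped products \cite{BHM}, and the Page metric, see \cite{BO}. We are not aware of an earlier proof of the general statement. The computation in Subsect.~\ref{ss:static} is related to the integral identity used by Shen \cite{Shen} for static metrics.

\subsection{Notation}
\begin{itemize}
\item[-] Tensors are complex valued. The $L^2$ product $\langle\cdot,\cdot\rangle$ is antilinear in the first argument, and the scalar Laplacians $\Delta$ on $N$ and $\Delta_\Sigma$ on $\Sigma$ are non-negative.
\item[-] $H^j$ denotes Sobolev spaces, with the bundle omitted, and $H^\infty=\bigcap_jH^j$. Trace theorems and elliptic boundary regularity hold in bounded geometry as in the compact case \cite{GS,GN}.
\item[-] $s$ is the signed distance to $\Sigma$, positive on $N_+$, and $\nu=\partial_s$. We identify vectors and one-forms using $g$. We write $\one_\pm$ for the indicator function of $N_\pm$ and $\delta_\Sigma$ for the surface measure. A tensor is \emph{flat} if it vanishes to infinite order on $\Sigma$.
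\item[-] $\theta$ acts on tensors by pull-back. The \emph{mixed} components of a two-tensor on $\Sigma$ are $u(\nu,e)$ with $e\in T\Sigma$. On $\Sigma$, even tensors have no mixed components and odd tensors have only mixed components.
\end{itemize}

\section{Preliminaries on Einstein manifolds}\label{sec:prelim}

Throughout this section we assume I. Recall that Einstein metrics are real analytic \cite[Thm.~5.26]{Besse}.

\subsection{The fixed hypersurface}
If $x$ is close to $\Sigma$, its nearest point on $\Sigma$ is the midpoint of the short geodesic from $x$ to $\theta x$. Hence $\Sigma$ has a collar of uniform width, on which $g=ds^2+h_s$ with $h_0=h$ and $\partial_sh_0=0$. The Einstein equations express $\partial_s^2h_s$ in terms of $h_s$ and $\partial_sh_s$, so the Taylor series of $h_s$ is determined by $h$.

By the Gauss equation, for $e,e'\in T\Sigma$,
\begin{equation}\label{eq:gauss}
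g(R(\nu,e)e',\nu)=(\Lambda h-\Ric_h)(e,e').
\end{equation}
The trace of the left hand side is $\Lambda$, so $h$ has scalar curvature $(n-2)\Lambda$. By the Bianchi identity,
\[
S:=\Ric_h-\tfrac{n-2}{n-1}\Lambda h
\]
is therefore a TT tensor on $(\Sigma,h)$.

\begin{lemma}\label{lem:geom}
Suppose that $\Lambda>0$. Then:
\begin{enumerate}
\item $\Sigma$ is connected, and every Killing field of $N_+$ or $N_-$ extends to $N$;
\item if $S=0$, then $N$ is the round sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Frankel's theorem \cite{Frankel}, $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(N)$ is onto. Hence the preimage of $N_\pm$ in the universal cover is connected. On a simply connected analytic manifold, a Killing field defined on a connected open set extends globally \cite{Nomizu}. The extension of the lifted field is invariant under deck transformations by analyticity, so it descends to $N$.

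(2) Let $a=\Lambda/(n-1)$. If $S=0$, the metric $ds^2+\cos^2(\sqrt a\,s)h$ is Einstein and has the same data as $g$. By analyticity it is the pull-back of $g$ by the normal exponential map for $|s|<\pi/(2\sqrt a)$. Its curvature is bounded only if $h$ has constant curvature $a$. In that case $N$ has constant curvature, so $N=S^n/\Gamma$. The preimage of $\Sigma$ is an embedded totally geodesic hypersurface, hence one equator. Since $\Sigma$ separates $N$, the group $\Gamma$ preserves each hemisphere and fixes its pole. It acts freely, so it is trivial.
\end{proof}

\subsection{The linearized action}
The following identities hold in either signature:
\[
BK=D_1,\qquad D_2K=KD_1,\qquad BD_2=D_1B,\qquad D_2I=ID_2,\qquad PK=0.
\]
The operator $P$ is formally self-adjoint, and
\[
Q(u,v):=\langle u,Pv\rangle=\langle u,ID_2v\rangle-2\langle Bu,Bv\rangle
\]
extends to a bounded Hermitian form on $H^1(N)$. It is twice the Hessian of the action $-\int(\mathrm{scal}-(n-2)\Lambda)\,d\mathrm{vol}$. The linearized scalar curvature is
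\[
\rho(u)=\Delta\tr u+\nabla^a\nabla^bu_{ab}-\Lambda\tr u .
\]
It vanishes on pure gauge tensors and on TT tensors, and
\begin{equation}\label{eq:rho}
\tr Pu=-(n-2)\rho(u),\qquad \rho(\phi g)=(n-1)L\phi,\qquad L:=\Delta-\tfrac{n\Lambda}{n-1}.
\end{equation}

If $\Lambda<0$, then $L$ is strictly positive. If $\Lambda>0$, the Lichnerowicz--Obata theorem \cite{Obata} says that the constants span the negative spectral subspace of $L$, and that $\Ker L=0$ unless $N$ is the round sphere. On the sphere $\Ker L$ consists of the first spherical harmonics, and
\begin{equation}\label{eq:ck}
\phi g=-\tfrac{n-1}{2\Lambda}Kd\phi,\qquad\phi\in\Ker L.
\end{equation}
We denote by $c^+$, resp.~$c^-$, the dimension of the even, resp.~odd, part of $\Ker L$. Thus $(c^+,c^-)=(n,1)$ on the sphere and $c^\pm=0$ otherwise.

Let $\cT$ be the space of TT tensors in $H^1(N)$, and set
\[
\cH=H^1(N;S^2T^*N)/KH^2(N;T^*N),\qquad \cC=H^1(N;\mathbb C)/\Ker L.
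\]

\begin{lemma}\label{lem:york}
The map $(\zeta,\phi)\mapsto u=\zeta+\phi g$ is an isomorphism $\cT\oplus\cC\to\cH$, and
\begin{equation}\label{eq:Q}
\rho(u)=(n-1)L\phi,\qquad Q(u,u)=\langle\zeta,D_2\zeta\rangle-(n-1)(n-2)\langle\phi,L\phi\rangle .
\end{equation}
If {\upshape II.} holds, then $P$ is an isomorphism from $\cH$ to the space of conserved tensors in $H^{-1}(N)$. If in addition $\Lambda<0$, then $D_1$ and $D_2$ are invertible on $L^2(N)$.
\end{lemma}

\begin{proof}
Let $K_0$ be the trace-free part of $K$. Integration by parts gives
\[
\tfrac12\|K_0w\|^2=\|\nabla w\|^2+(1-\tfrac2n)\|\dv w\|^2-\Lambda\|w\|^2 .
\]
So $K_0^*K_0$ is elliptic, Fredholm if $N$ is closed and invertible if $\Lambda<0$. This yields the York decomposition $u=\zeta+Kw+\phi g$, with $\zeta\in\cT$, $w\in H^2$ and $\phi\in H^1$ depending continuously on $u$. Here $\zeta$ is the $L^2$ projection of $u$ to TT tensors, and $\phi$ is determined modulo $\Ker L$ by \eqref{eq:rho}. Together with \eqref{eq:ck} this proves the first statement, and \eqref{eq:Q} follows from \eqref{eq:rho}.

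Under II., \eqref{eq:Q} shows that $Q$ identifies $\cH$ with its dual, which is the space of conserved tensors in $H^{-1}$. If $\Lambda<0$, the decomposition $u=\zeta+K_0w+\phi g$ intertwines $D_2$ with $D_2|_{\rm TT}\oplus D_1\oplus(\Delta-2\Lambda)$, and the last two operators are strictly positive.
\end{proof}

\section{The index of the Osterwalder--Schrader form}\label{sec:index}

In this section we assume I.\ and II. We set $k=0$ if $\Lambda<0$.

\subsection{Isotropic subspaces}
We will use an elementary fact about Krein spaces.

\begin{lemma}\label{lem:krein}
Let $p$ be a bounded Hermitian form on a Hilbert space $\cH$, and let $\cH=\cH_+\oplus\cH_-$ be a $p$-orthogonal decomposition with $\pm p$ coercive on $\cH_\pm$. Let $\pi_-$ be the projection to $\cH_-$. Suppose that $p$ vanishes on a subspace $\cI$ which is the range of a bounded operator, and that $\pi_-\cI$ has finite codimension $\kappa$ in $\cH_-$. Then:
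\begin{enumerate}
\item $p$ has negative index $\kappa$ on the $p$-orthogonal complement $\cI^\perp$;
\item $\cW:=\cI^\perp\cap\cH_-$ has dimension $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
An operator range of finite codimension is closed. The space $\cW$ is the orthogonal complement of $\pi_-\cI$ in $(\cH_-,-p)$, which gives (2). If $v\in\cI^\perp$ is $p$-orthogonal to $\cW$, then $\pi_-v=\pi_-u$ for some $u\in\cI$. Hence $v-u\in\cH_+$ and $p(v,v)=p(v-u,v-u)\geq0$. This gives (1).
\end{proof}

We apply this to the space $\cH$ of Lem.~\ref{lem:york}, with
\[
p(u,v):=Q(\theta u,v),\qquad \cI:=\{[u]\in\cH \mid u\in H^1(N),\ \operatorname{supp}u\subset N_-\}.
\]
The form $p$ vanishes on $\cI$, because $Q$ is a local expression in first derivatives. Moreover $\cI^\perp$ consists of the classes $[v]$ such that $Pv$ is supported in $N_-$, and
\begin{equation}\label{eq:rp}
r(Pu,Pv)=p(u,v),\qquad u,v\in\cI^\perp .
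\end{equation}
So we have to compute the negative index of $p$ on $\cI^\perp$.

Let $\cT^\pm$ and $\cC^\pm$ be the even and odd parts of $\cT$ and $\cC$, and set
\[
\cH^>=\cT^+\oplus\cC^-,\qquad\cH^<=\cT^-\oplus\cC^+ .
\]
All four summands are $p$-orthogonal, with $p=Q$ on the even ones and $p=-Q$ on the odd ones. By \eqref{eq:Q} and II., $p$ is coercive on $\cH^>$ apart from the $m^+$ even negative modes. Similarly $-p$ is coercive on $\cH^<$ apart from the $m^-$ odd negative modes and, if $\Lambda>0$, the constants.

\subsection{The Fredholm index}
Let $\pi^<$ be the projection to $\cH^<$ along $\cH^>$. The main step is the following computation.

\begin{proposition}\label{prop:fredholm}
The map $\pi^<:\cI\to\cH^<$ has finite dimensional kernel and cokernel, and its index is $c^+-c^--k$.
\end{proposition}

\begin{proof}
We use repeatedly that a one-form $w\in H^2(N_-)$ has an odd extension in $H^2(N)$ if and only if its tangential part and $(\nabla_\nu w)(\nu)$ vanish on $\Sigma$.

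\step{1} We remove the TT component. Let $\zeta\in\cT^-$. By the trace theorem there is $w\in H^2(N_-)$ with $w=0$ and $\nabla_\nu w=-\zeta(\nu,\cdot)$ on $\Sigma$. Since $\zeta$ has only mixed components on $\Sigma$, the tensor $\zeta+Kw$ vanishes there. Hence $u=\one_-(\zeta+Kw)$ belongs to $H^1(N)$. We have $u-\theta u=\zeta+Kw$ on $N$, with $w$ extended as an odd form, so the $\cT^-$ component of $u$ is $\frac12\zeta$.

Thus $\cI$ projects onto $\cT^-$. If $\cI'\subset\cI$ is the kernel of this projection, it suffices to prove the claim for $\pi^<:\cI'\to\cC^+$.

\step{2} We parametrize $\cI'$. Given $\alpha\in H^{3/2}(\Sigma)$, choose $w\in H^2(N_-)$ with
\begin{equation}\label{eq:w}
w=\alpha\nu,\qquad\nabla_\nu w=-d\alpha\qquad\text{on }\Sigma .
\end{equation}
As $\Sigma$ is totally geodesic, \eqref{eq:w} is equivalent to $w=\alpha\nu$ and $Kw=0$ on $\Sigma$. We define
\[
\Phi:H^1_0(N_-)\oplus H^{3/2}(\Sigma)\to\cI,\qquad\Phi(\psi,\alpha)=[\one_-(Kw+\psi g)].
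\]
Two choices of $w$ differ by an element of $H^2_0(N_-)$, so $\Phi$ is well defined.

If $u=\one_-(Kw+\psi g)$, then $u-\theta u=Kw+\psi g$ on $N$, with $w$ and $\psi$ extended as odd tensors. So $\Phi$ takes values in $\cI'$. Conversely, let $u$ be supported in $N_-$ with $[u]\in\cI'$. Then $u-\theta u=Kw+\psi g$ for some odd $w\in H^2(N)$ and $\psi\in H^1(N)$. On $\Sigma$ we have $u=0$, $\psi=0$ and $w=\alpha\nu$ for some $\alpha$, hence also $Kw=0$. Therefore $[u]=\Phi(\psi,\alpha)$, and $\Phi$ maps onto $\cI'$.

\step{3} We compute the scalar curvature of $\Phi(\psi,\alpha)$. As distributions,
\[
K(\one_-w)=\one_-Kw-2\alpha\,\nu\otimes\nu\,\delta_\Sigma ,
\]
and $\rho$ annihilates the left hand side. The formal adjoint of $\rho$ is $\rho^*\chi=(\Delta\chi-\Lambda\chi)g+\nabla^2\chi$. On $\Sigma$ it satisfies $(\rho^*\chi)(\nu,\nu)=J(\chi|_\Sigma)$, where
\[
J:=\Delta_\Sigma-\Lambda
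\]
is the Jacobi operator of $\Sigma$. It follows that
\begin{equation}\label{eq:rhoPhi}
\rho(\Phi(\psi,\alpha))=(n-1)L(\one_-\psi)+2(J\alpha)\,\delta_\Sigma .
\end{equation}

Let $\Psi(\psi,\alpha)$ be the even part of \eqref{eq:rhoPhi}. We identify the even distributions in $H^{-1}(N)$ with $H^1(N_-)^*$, which fits in the exact sequence
\[
0\to H^{-1/2}(\Sigma)\to H^1(N_-)^*\to H^{-1}(N_-)\to0 .
\]
With respect to this sequence $\Psi$ is triangular. Up to non-zero constants, its diagonal entries are
\[
J:H^{3/2}(\Sigma)\to H^{-1/2}(\Sigma),\qquad L:H^1_0(N_-)\to H^{-1}(N_-).
\]
Both are invertible if $\Lambda<0$, and both are Fredholm of index zero if $N$ is closed. Hence $\Psi$ is Fredholm of index zero.

\step{4} We show that $\dim\Ker\Phi=k+c^-$. Suppose $\Phi(\psi,\alpha)=0$. Taking the odd part, we see that the odd extension of $\psi$ belongs to $\Ker L$. Conversely, by \eqref{eq:ck} each odd $\psi\in\Ker L$ occurs in this way, with $w$ a multiple of $d\psi$. This accounts for $c^-$ dimensions, and it remains to find all $\alpha$ with $\Phi(0,\alpha)=0$.

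If $\Lambda<0$, then \eqref{eq:rhoPhi} gives $J\alpha=0$, so $\alpha=0$. If $\Lambda>0$, write $\one_-Kw=Kw'$ with $w'\in H^2(N)$. Then $w'$ is Killing on $N_+$ and $w-w'$ is Killing on $N_-$. By Lem.~\ref{lem:geom} both extend to $N$. So $\alpha$ is the normal component of a Killing field of $N$, and therefore of its odd part. Conversely, the normal component $\alpha$ of an odd Killing field satisfies $\Phi(0,\alpha)=0$. It determines the field, since a Killing field vanishing on a hypersurface is zero. These $\alpha$ therefore form a space of dimension $k$.

\step{5} By \eqref{eq:Q} we have $\Psi=(n-1)L\circ\pi^<\circ\Phi$. The map $\Phi$ is onto $\cI'$ and has index $k+c^-$. The map $L:\cC^+\to H^1(N_-)^*$ is injective and has index $-c^+$. Since $\Psi$ has index zero, $\pi^<:\cI'\to\cC^+$ has finite dimensional kernel and cokernel, and index $c^+-c^--k$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:index}}
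Let $\epsilon=1$ if $\Lambda>0$ and $\epsilon=0$ if $\Lambda<0$. We obtain a decomposition $\cH=\cH_+\oplus\cH_-$ as in Lem.~\ref{lem:krein} from $\cH^>\oplus\cH^<$ in two moves. We transfer the $m^-+\epsilon$ positive directions of $\cH^<$ to $\cH_+$, and the $m^+$ even negative modes to $\cH_-$. By Prop.~\ref{prop:fredholm}, $\pi_-:\cI\to\cH_-$ has index
\[
c^+-c^--k+(m^-+\epsilon)-m^+ .
\]
It is injective, because $p$ vanishes on $\cI$ and is positive definite on $\cH_+$. The codimension of its range is therefore
\[
m^+-m^-+k-\epsilon+c^--c^+ .
\]
If $N$ is not the round sphere, this is \eqref{eq:kappa}. On the sphere $m^\pm=0$, $k=n$ and $(c^+,c^-)=(n,1)$, so we get $0$. The theorem follows from Lem.~\ref{lem:krein} and \eqref{eq:rp}.\qed

\subsection{Regularity of the negative directions}
To transfer the result to smooth Cauchy data we need the following lemma.

\begin{lemma}\label{lem:reg}
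Every element of $\cW=\cI^\perp\cap\cH_-$ has a representative whose restriction to $N_+$ belongs to $H^\infty(N_+)$.
\end{lemma}

\begin{proof}
An element of $\cH_-$ is represented by $v=\zeta+\phi g+\zeta_0$, where $\zeta\in\cT^-$, $\phi$ is even, and $\zeta_0\in H^\infty(N)$ is an even negative mode. Suppose $v\in\cI^\perp$. We pair it with $\Phi(\psi,\alpha)$, which is $p$-orthogonal to $\cT^-$. Since $D_2\zeta_0$ is TT, integration by parts on $N_-$ and \eqref{eq:rho} give
\[
0=p(\Phi(\psi,\alpha),v)=2\int_\Sigma\bar\alpha\,(D_2\zeta_0)(\nu,\nu)-(n-2)\langle\rho(\Phi(\psi,\alpha)),\phi\rangle .
\]
By \eqref{eq:rhoPhi} this means that $L\phi=0$ away from $\Sigma$ and $(n-2)J(\phi|_\Sigma)=(D_2\zeta_0)(\nu,\nu)$. Elliptic regularity on $\Sigma$, and then for the Dirichlet problem, gives $\phi\in H^\infty(N_\pm)$.

In the interior of $N_+$ we have $D_2\zeta=-P(\phi g+\zeta_0)$. As $D_2\zeta$ is odd and belongs to $H^{-1}(N)$, we can write
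\[
D_2\zeta=F+\beta\,\delta_\Sigma ,
\]
where $F\in H^\infty(N_\pm)$ on each side and $\beta\in H^{-1/2}(\Sigma)$ has only mixed components. The tensor $D_2\zeta$ is conserved, and the coefficient of $\partial_s\delta_\Sigma$ in its divergence is $\beta(\nu,\cdot)$. Hence $\beta=0$ and $\zeta\in H^2(N)$. By parity, the mixed components of $\zeta$ satisfy Neumann conditions on $\Sigma$ and the others satisfy Dirichlet conditions. This boundary problem is elliptic, so $\zeta\in H^\infty(N_+)$.
\end{proof}

\section{Wick rotation and Calder\'on projectors}\label{sec:wick}

In this section we assume I.\ and II.\ and prove Thm.~\ref{thm:state}.

\subsection{The Lorentzian phase space}
The operators $K,B,D_i,P$ are defined on $(M,g_M)$ by the same formulas as on $N$. Let $t$ be the Gaussian time of $\Sigma$ in $M$. The substitution $t=\ii s$, $dt=\ii\,ds$ turns the Taylor series of $g_M$ at $\Sigma$ into a formal solution of the Einstein equations with the same data as $g$, hence into the Taylor series of $g$. It therefore intertwines the Lorentzian and Euclidean operators on formal power series. We use it to identify Cauchy data on the two sides:
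\[
f=(f_0,f_1)=(u,\ii^{-1}\nabla_tu)|_\Sigma=(u,-\nabla_su)|_\Sigma .
\]

Let $\cE$ be the space of Cauchy data $f\in H^\infty(\Sigma)$ of solutions of $D_2u=0$, $Bu=0$ on $M$. Let $\cF\subset\cE$ consist of the data of $Kw$, where $D_1w=0$ and $w$ has Cauchy data in $H^\infty(\Sigma)$. The \emph{physical phase space} is $\cV=\cE/\cF$, equipped with the charge
\[
q(f,f')=\int_\Sigma\big(\bar f_0\cdot If_1'+\bar f_1\cdot If_0'\big),
\]
where indices are contracted with $g_M$.

If $\Sigma$ is compact, this is the phase space of \cite{HS} and \cite[Sects.~2, 4]{GMW}, whose unknown is $Iu$. If $\Sigma$ is not compact, these references use compactly supported data. Their phase space then maps into $\cV$, so a state on $\cV$ induces a state in their sense.

A pair of \emph{covariances} is a pair of Hermitian forms $\omega^\pm$ on $\cV$ such that $\omega^+-\omega^-=q$. Thus gauge invariance and the commutation relations are part of the definition. Covariances define a quasi-free state if and only if $\omega^\pm\geq0$. Let $\cN^\pm\subset T^*M$ be the two halves of the light cone.

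\begin{definition}
The covariances $\omega^\pm$ are \emph{Hadamard} if there are Hermitian bi-solutions $\lambda^\pm$ of $D_2$ on $M$ with $\WF(\lambda^\pm)'\subset\cN^\pm\times\cN^\pm$, whose Cauchy data differ by $q$ and agree with $\omega^\pm$ on the compactly supported elements of $\cE$.
\end{definition}

\subsection{The covariances}
Let $\cU$ be the space of $u\in H^\infty(N)$ such that $Pu$ is flat. If $u\in\cU$, the tensors $\one_\pm Pu$ belong to $H^\infty(N)$ and are conserved. We can therefore set
\[
u^\pm:=P^{-1}(\one_\mp Pu)\in\cH,\qquad\omega^\pm(u,v):=p(u^\pm,v^\pm).
\]
Then $[u]=u^++u^-$, with $u^+\in\cI^\perp$ and $u^-\in\theta\cI^\perp$. By \eqref{eq:rp},
\[
\omega^+(u,v)=r(\one_-Pu,\one_-Pv).
\]

For $f\in\cE$, Borel's lemma gives $u\in H^\infty(N)$ whose Taylor series at $\Sigma$ is the Wick rotation of the Lorentzian solution with data $f$. Then $D_2u$ and $Bu$ are flat, so $u\in\cU$. We set $\omega^\pm(f,f'):=\omega^\pm(u,u')$.

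\begin{proposition}\label{prop:cov}
The forms $\omega^\pm$ are well-defined covariances on $\cV$, and both have negative index $\kappa$.
\end{proposition}

\begin{proof}
If $u$ is pure gauge, then $u^\pm=0$. If $u$ is flat, then $u^+=[\one_-u]\in\cI$, which is $p$-orthogonal to $\cI^\perp$, and similarly $u^-\in\theta\cI$. Hence $\omega^\pm$ are well defined on $\cV$.

For $u,v\in\cU$ we have
\begin{equation}\label{eq:ccr}
\begin{aligned}
\omega^+(u,v)-\omega^-(u,v)&=p(u,v^+)-p(u^-,v)\\
&=\int_{N_-}\big(\overline{\theta u}\cdot Pv-\overline{P\theta u}\cdot v\big)=:q_P(u,v).
\end{aligned}
\end{equation}
By Green's formula, $q_P$ is an integral over $\Sigma$ which involves only the Cauchy data $f,f'$ of $u,v$. If $Bu=Bv=0$ on $\Sigma$, the term $IKB$ in $P$ does not contribute, and
\[
q_P(u,v)=\int_\Sigma\big(\overline{\theta f_0}\cdot If_1'+\overline{\theta f_1}\cdot If_0'\big),
\]
with indices contracted with $g$. Here $\theta$ changes the sign of the mixed components, which turns the Euclidean contraction into the Lorentzian one. So $q_P(u,v)=q(f,f')$.

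By Thm.~\ref{thm:index}, the negative index of $\omega^+$ is at most $\kappa$. Conversely, let $v\in\cW$. By Lem.~\ref{lem:reg} there is $u\in H^\infty(N)$ which agrees on $N_+$ with a representative of $v$. Then $Pu=0$ on $N_+$, so $u\in\cU$ and $u^+=[u]\in v+\cI$. Choose $w\in H^\infty(N)$ such that $D_1w+Bu$ is flat, by solving in formal power series. After replacing $u$ by $u+Kw$, both $Bu$ and $D_2u$ are flat. The Cauchy data of $u$ then belong to $\cE$, because the corresponding Lorentzian solution satisfies $D_1Bu=0$ with zero data. Thus the range of $f\mapsto u^+$ contains $\cW$ modulo $\cI$, and $\omega^+$ has negative index $\kappa$. Finally, $\theta$ exchanges $\omega^+$ and $\omega^-$.
\end{proof}

\subsection{The Hadamard property}
We use the following result of \cite[Props.~5.4, 5.21 and proof of Prop.~2.11]{GMW}. It concerns general wave operators on Hermitian bundles, and it applies to $D_2$ in any dimension after parallel transport along $\partial_t$.

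\smallskip
\emph{There are pseudodifferential operators $c_H^\pm$ on Cauchy data, self-adjoint for $q$ and with $c^+_H+c_H^-=1$, such that the bi-solutions with Cauchy data $\pm q(\cdot,c_H^\pm\cdot)$ have primed wavefront set in $\cN^\pm\times\cN^\pm$. The Calder\'on projectors of the Wick-rotated operator on a thin collar, with Dirichlet conditions, differ from $c_H^\pm$ by operators with smooth kernels.}

\begin{proposition}\label{prop:had}
The covariances $\omega^\pm$ are Hadamard.
\end{proposition}

\begin{proof}
\step{1} Let $\Pi$ be the orthogonal projection to $\Ker D_2$ in $L^2(N)$, and let $G$ be the inverse of $D_2$ on the orthogonal complement, extended by zero. Given Cauchy data $f$, choose $u\in H^\infty(N)$ with these data and with $D_2u$ flat. The distribution $T_f=[D_2,\one_+]u$ is supported on $\Sigma$ and depends only on $f$. We have
\[
GT_f=\one_+u-\Pi(\one_+u)-G(\one_+D_2u).
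\]
Hence $v^\pm:=\pm GT_f|_{N_\pm}$ belong to $H^\infty(N_\pm)$, and the Taylor series of $v^++v^-$ at $\Sigma$ is that of $u$. Let $\tilde c^\pm f$ be the Cauchy data of $v^\pm$.

In a thin collar, $G$ and the Dirichlet inverse are parametrices of the same elliptic operator, so their kernels differ by a smooth function near $\Sigma\times\Sigma$. By the result quoted above, $\tilde c^\pm-c^\pm_H$ has a smooth kernel.

\step{2} Let $f\in\cE$ and suppose that $\Pi T_f=0$. Then $D_2v^\pm=0$ on $N_\pm$. Since $Bu$ is flat, the one-form $z$ equal to $\pm Bv^\pm$ on $N_\pm$ belongs to $H^\infty(N)$, and $D_1z=0$.

Suppose also that $z=0$. Then $Pv^\pm=0$ on $N_\pm$. Extend $v^\pm$ to elements of $\cU$. For all $u'\in\cU$ we have $\omega^\mp(u',v^\pm)=0$, and $u-v^+-v^-$ is flat. By \eqref{eq:ccr},
\begin{equation}\label{eq:compare}
\omega^+(f',f)=\omega^+(u',v^+)=q_P(u',v^+)=q(f',\tilde c^+f),\qquad f'\in\cE .
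\end{equation}
If $\Lambda<0$, then $D_1$ and $D_2$ are invertible, so \eqref{eq:compare} holds for all $f\in\cE$.

\step{3} If $\Lambda>0$, the spaces $\Ker D_i$ are finite dimensional. By unique continuation, $z\in\Ker D_1$ is determined by its restriction to a ball in the interior of $N_+$, where it depends on $f$ through a smooth kernel. The conditions $\Pi T_f=0$ and $z=0$ are therefore equivalent to finitely many conditions $\ell_j(f)=0$, each given by pairing with a smooth section on $\Sigma$. We can assume that there are $f_j\in\cE$ with $\ell_i(f_j)=\delta_{ij}$. Applying \eqref{eq:compare} to $f-\sum_j\ell_j(f)f_j$ we obtain, for $f,f'\in\cE$,
\[
\omega^+(f',f)=q(f',\tilde c^+f)+\sum_j\ell_j(f)\big(\omega^+(f',f_j)-q(f',\tilde c^+f_j)\big).
\]
Let $u_j\in\cU$ correspond to $f_j$. By Lem.~\ref{lem:york} and elliptic regularity, $u_j^+$ has a smooth representative, and $\omega^+(f',f_j)=q_P(u',u_j^+)$. So each bracket above is the pairing of $f'$ with a smooth section.

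In both cases, $\omega^+$ is the restriction to $\cE$ of a form which differs from $q(\cdot,c_H^+\cdot)$ by a smooth kernel. Replacing this form by its Hermitian part preserves both properties. We take it as the Cauchy data of $\lambda^+$, and subtract $q$ to get those of $\lambda^-$.
\end{proof}

Thm.~\ref{thm:state} follows from Props.~\ref{prop:cov} and \ref{prop:had}.

\section{Negative modes}\label{sec:modes}

\subsection{A TT tensor attached to $\Sigma$}\label{ss:test}
In this subsection we assume I.\ with $\Lambda>0$, and that $N$ is not the round sphere. We set $a=\Lambda/(n-1)$, so that $L=\Delta-na$. Since $L$ is invertible, we can define
\[
\phi:=L^{-1}(2\delta_\Sigma).
\]
This function is even. On $N_-$ it solves the Neumann problem $L\phi=0$, $\partial_\nu\phi=1$, so it is smooth up to the boundary on each side. Let $\zeta$ be the even tensor given on each of $N_\pm$ by
\[
\zeta:=\nabla^2\phi+a\phi g .
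\]

\begin{lemma}\label{lem:test}
The tensor $\zeta$ belongs to $\cT^+$ and is not smooth. For all $\zeta'\in\cT$,
\begin{equation}\label{eq:test}
Q(\zeta',\zeta)=-(n-2)a\,\langle\zeta',\zeta\rangle+2\int_\Sigma\bar\zeta'\cdot S .
\end{equation}
\end{lemma}

\begin{proof}
On $N_\pm$ we have $\tr\zeta=-L\phi=0$ and $\dv\zeta=-d\Delta\phi+(\Lambda+a)d\phi=0$. On an Einstein manifold $\Delta_L\nabla^2=\nabla^2\Delta$, so on $N_\pm$
\[
D_2\zeta=(na-2\Lambda)\zeta=-(n-2)a\,\zeta .
\]
The field $\nu$ is parallel along $\Sigma$ and $\partial_\nu\phi$ is constant, so the mixed components of $\zeta$ vanish on $\Sigma$. Hence $\zeta$ is continuous and belongs to $\cT^+$.

We compute the normal derivative from the side of $N_-$. Let $e,e'\in T\Sigma$. The vector $R(\nu,e)e'$ is normal to $\Sigma$ by the Codazzi equation. Commuting derivatives and using \eqref{eq:gauss}, we get
\[
(\nabla_\nu\zeta)(e,e')=-d\phi\big(R(\nu,e)e'\big)+a\,h(e,e')=(\Ric_h-\Lambda h+ah)(e,e')=S(e,e').
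\]
Taking the trace gives $(\nabla_\nu\zeta)(\nu,\nu)=0$. By Lem.~\ref{lem:geom}, $S\neq0$, so $\zeta$ is not smooth.

Finally, on TT tensors $Q$ is the quadratic form of $D_2$, and we integrate by parts on $N_+$ and $N_-$. The mixed components of the two boundary terms cancel by parity and the others add up. This gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:unstable}]
The tangential part of $\zeta$ on $\Sigma$ is $\nabla_h^2(\phi|_\Sigma)+a\phi h$, which is orthogonal to the TT tensor $S$. So \eqref{eq:test} gives
\[
Q(\zeta,\zeta)=-(n-2)a\,\|\zeta\|^2 .
\]
The lowest eigenvalue of $D_2$ on $\cT^+$ is therefore at most $-(n-2)a$. The inequality is strict, since otherwise $\zeta$ would be an eigentensor, hence smooth.

Suppose now that $N$ is simply connected and contains a totally geodesic hypersurface. In Gaussian coordinates the Einstein equations and the data are invariant under $s\mapsto-s$, so the Taylor series of $h_s$ is even. By analyticity, $s\mapsto-s$ is a local isometry. It extends to an isometry $\theta$ of $N$ \cite[Chap.~VI, \S6]{KN}, which is an involution. Its fixed point set contains a closed connected hypersurface. This hypersurface separates the simply connected manifold $N$ into two components, and $\theta$ exchanges them. So $\theta$ is a reflection.
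\end{proof}

\subsection{Static metrics}\label{ss:static}
We now prove Thm.~\ref{thm:static}. Let $R_\tau$, $\tau\in\mathbb R/2\pi\mathbb Z$, be the circle action and $X$ its generator. Since $X$ is odd, $X=V\nu$ on $\Sigma$ for some function $V\not\equiv0$.

Every orbit meets $\Sigma$. Indeed, take a shortest geodesic from a point of $\Sigma$ where $V\neq0$ to the orbit. It is orthogonal to $X$ at its endpoint, hence everywhere, so it stays in $\Sigma$. It follows that, away from the zeros of $X$, the metric is locally $V^2d\tau^2+h$. The Einstein equations then give
\begin{equation}\label{eq:static}
\nabla_h^2V=V(\Ric_h-\Lambda h)=V\big(S-\tfrac{\Lambda}{n-1}h\big).
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:static} (1)]
The Lie derivative along $X$ acts on negative modes and anticommutes with $\theta$. It is invertible on the orthogonal complement of the invariant modes, so this complement has equally many even and odd directions. It remains to show that no invariant negative mode is odd.

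Let $u$ be a real, smooth, odd and invariant tensor, with compact support disjoint from the zeros of $X$. It has only mixed components on $\Sigma$, so $u=X\otimes A+A\otimes X$ for an invariant one-form $A$ with $A(X)=0$. It is the velocity of the family of metrics $V^2(d\tau+\lambda A)^2+h$ at $\lambda=0$. These all have the same volume form, and by the Kaluza--Klein formula their scalar curvature is $n\Lambda-\frac14\lambda^2V^2(dA)_{ab}(dA)^{ab}$. Hence $Q(u,u)\geq0$.

The zero set of $X$ has codimension at least two, so it has zero $H^1$ capacity. By cutting off and averaging, such tensors $u$ span a dense subspace of the odd invariant tensors in $H^1(N)$. Thus $Q\geq0$ on all of them.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:static} (2)]
We have $k\geq1$, so by (1) and \eqref{eq:kappa} it suffices to find an invariant tensor in $\cT$ on which $Q$ is negative.

By \eqref{eq:static}, $\Delta_\Sigma V=\Lambda V$, so $V$ changes sign on the connected manifold $\Sigma$. Its zero set $Z$ is a hypersurface of $\Sigma$, because $V$ and $dV$ cannot both vanish at a point. At a point of $Z$, $R_\tau$ rotates the plane normal to $Z$ by the angle $|dV|\tau$. The action is effective, so $|dV|=1$ on $Z$.

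Let $\phi_\tau$, $\zeta_\tau$ and $\Sigma_\tau$ be the images under $R_\tau$ of the objects $\phi$, $\zeta$ and $\Sigma$ of Subsect.~\ref{ss:test}. Let $\sin\tau\neq0$. Then $\Sigma_\tau$ meets $\Sigma$ along $Z$ at the angle $\tau$. There are no other intersection points: at such a point both hypersurfaces would be orthogonal to $X\neq0$, and being totally geodesic they would coincide.

Near $\Sigma_\tau$, the function $\phi_\tau+\operatorname{dist}(\cdot,\Sigma_\tau)$ is $C^1$ and piecewise smooth. Hence
\[
\phi_\tau|_\Sigma+|\sin\tau|\,|V|
\]
is $C^1$ and piecewise smooth on $\Sigma$. Its pointwise Hessian is then its distributional Hessian, and is orthogonal to $S$. On $\Sigma\setminus Z$, the tangential part of $\zeta_\tau$ is $\nabla_h^2\phi_\tau+a\phi_\tau h$. Using \eqref{eq:static} we obtain
\[
\int_\Sigma\zeta_\tau\cdot S=-|\sin\tau|\int_\Sigma\sgn(V)\,\nabla^2_hV\cdot S=-|\sin\tau|\int_\Sigma|V|\,|S|^2 .
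\]

Let $\zeta_{\rm av}=\frac1{2\pi}\int_0^{2\pi}\zeta_\tau\,d\tau\in\cT$. Since $Q$ is invariant, \eqref{eq:test} gives
\[
Q(\zeta_{\rm av},\zeta_{\rm av})=Q(\zeta_{\rm av},\zeta)=-(n-2)a\,\|\zeta_{\rm av}\|^2-\frac4\pi\int_\Sigma|V|\,|S|^2 .
\]
This is negative, because $S\neq0$ by Lem.~\ref{lem:geom}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{De Sitter space}
The round sphere satisfies II.\ and has $\kappa=0$, so $\omega^\pm$ define a Hadamard state on global de Sitter space, in every dimension. This state is invariant under the identity component of the de Sitter group. Indeed, each Killing field of $M$ Wick rotates to a complex Killing field $Y$ of the sphere with $\overline{\theta_*Y}=Y$. The Lie derivative along $Y$ commutes with $u\mapsto u^\pm$ and is anti-Hermitian for $p$, hence for $\omega^\pm$.

\subsection{Negative cosmological constant}
If the sectional curvature is at most $-b<0$, Koiso's Bochner formula gives $D_2\geq(n-2)b$ on TT tensors, see \cite[Chap.~12.H]{Besse}. Then II.\ holds and $\kappa=0$. We obtain a Hadamard state from every negatively curved Einstein manifold satisfying I., for instance from the double of a compact hyperbolic manifold with totally geodesic boundary.

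For conformally compact Einstein metrics the essential spectrum of $D_2$ on trace-free tensors is strictly positive \cite{Lee}, so II.\ only requires that there is no TT zero mode in $L^2$. By Thm.~\ref{thm:static}, a non-degenerate static anti-de Sitter black hole gives a state exactly when it has no static negative mode. For the four-dimensional Schwarzschild--anti-de Sitter family, the partly numerical study of spherically symmetric modes in \cite{Prestidge} finds such a mode precisely when the specific heat is negative.

\subsection{Products of spheres}
Let $N=S^d\times S^{d'}$ with $d,d'\geq2$, $\Lambda=1$ and metric $g_1+g_2$. Let $\theta$ be a reflection of the first factor. The spectrum of $\Delta_L$ on spheres shows that the eigentensors of $D_2$ with eigenvalue at most $0$ are spanned by $\chi g_1$ and $\chi g_2$, where $\chi$ is a constant or a first harmonic on one factor. If $\chi$ is not constant, one of these two tensors is pure gauge and their sum is conformal. So the only TT tensor in this span is $d'g_1-dg_2$, up to scale. Hence II.\ holds, $m^+=1$, $m^-=0$, $k=d$, and
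\[
\kappa=d .
\]
In particular, on the Nariai spacetime the Euclidean covariances have exactly two negative directions.

\begin{remark}
For $d\geq3$ this agrees with dimensional reduction. The radius of the second sphere is a scalar field on $S^d$ with operator $\Delta-2$, which has $d+1$ even negative modes and one odd one. Friedlander's count for a scalar field gives $(d+1)-1=d$.
\end{remark}

\end{document}
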